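\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{obs}{Observation}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ex}{\mathbb{E}}
\allowdisplaybreaks

\begin{document}

\title{Capacity of Quantum Depolarizing and Noise-Erasure Channels With Classical Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Classical communication over the $d$-dimensional quantum depolarizing channel with a noiseless classical feedback link is studied. Whether feedback increases the capacity of this channel has been an open question whenever the channel is noisy but not entanglement-breaking. It is proved that, for every depolarizing probability $p$, the answer is negative in all sufficiently large dimensions; it suffices that $p\ge K\log\log d/\log d$, where $K$ is an absolute constant. More generally, the feedback capacity is obtained in closed form for channels that combine depolarizing noise with a stationary ergodic erasure process. When the conditional erasure probability is bounded away from zero, the result also holds in every fixed dimension, including qubits, for all sufficiently small $p$. The converse amortizes the receiver's conditional entropy against a conditional mutual information built from an auxiliary erasure flag. The depolarizing channel without erasures remains unresolved in small dimensions and at very low noise.
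\end{abstract}

\section{Introduction}
The depolarizing and erasure channels are the quantum counterparts of the $q$-ary symmetric and erasure channels. In the classical setting, feedback does not increase the capacity of a memoryless channel \cite{Shannon}, nor that of an additive noise channel with memory \cite{Alajaji}. Song, Alajaji and Linder \cite{SAL} extended the latter result to the noise-erasure channel (NEC), in which errors and erasures occur together. In the quantum setting, classical feedback can help the terminals distill entanglement, and entanglement raises the classical capacity \cite{BSST}. Indeed, for some channels classical feedback yields an arbitrarily large gain \cite{SS}. In this paper, we ask whether the basic quantum noise models admit such a gain.

\subsection{The depolarizing and erasure channels}
Given $d\ge2$ and $p\in(0,1]$, let $\lambda=1-p$. The depolarizing channel is
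$$\cN_\lambda(\rho)=\lambda\rho+(1-\lambda)\Tr(\rho)\,I/d .$$
Every pure input produces the output entropy
$$H_p\triangleq-\Big(\lambda+\frac pd\Big)\log\Big(\lambda+\frac pd\Big)-(d-1)\frac pd\log\frac pd ,$$
and King \cite{King} proved that the non-feedback capacity is $\log d-H_p$.

Bowen and Nagarajan \cite{BN} showed that classical feedback is useless for entanglement-breaking channels, which covers $p\ge d/(d+1)$, and left the general case open. Ding, Quek, Shor and Wilde \cite{DQSW} settled the quantum erasure channel. Their result bounds the feedback capacity of $\cN_\lambda$ by $(1-p)\log d$, which for large $d$ exceeds King's value by nearly the binary entropy $h_b(p)$. Further upper bounds were obtained in \cite{DKQ} and, using the entanglement of formation, in \cite{Wilde}. To our knowledge, the feedback capacity of $\cN_\lambda$ has not been determined for any pair $(d,p)$ with $0<p<d/(d+1)$.

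\subsection{QNEC model: a quantum channel for both errors and erasures}
Let $\{\tilde Z_i\}_{i=1}^\infty$ be a stationary ergodic process with alphabet $\{0,e\}$, independent of the message. At time $i$, the quantum noise-erasure channel (QNEC) applies $\cN_\lambda$ to its input if $\tilde Z_i=0$, and outputs an orthogonal erasure state if $\tilde Z_i=e$. We write
$$\varepsilon=\Pr(\tilde Z_i=e),\qquad \varepsilon_*=\inf\ \Pr(\tilde Z_i=e\,|\,\tilde Z^{i-1}=\tilde z^{i-1}),$$
where the infimum is over all $i$ and all histories of positive probability. Setting $\varepsilon=0$ gives the depolarizing channel. Logarithms are natural, and throughout
$$N\triangleq d/p,\qquad L\triangleq\log N,\qquad \eta\triangleq(\log L)/L .$$

\subsection{Contributions}
We prove that there is an absolute constant $K$ such that, if
\begin{equation}
L\ge K\quad\text{and}\quad p+\varepsilon_*\ge K\eta, \label{eq:cond}
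\end{equation}
then the feedback and non-feedback capacities of the QNEC both equal $(1-\varepsilon)(\log d-H_p)$ (Theorem~\ref{thm:main}). For the depolarizing channel, the interval of noise levels on which the problem is solved thus grows from length $1/(d+1)$ to length $1-O(\log\log d/\log d)$. We do not evaluate $K$, and the qubit depolarizing channel without erasures is not covered.

In outline, our converse resembles that of \cite{SAL}, which conditions on an auxiliary erasure process, bounds each unerased output entropy by that of the uniform distribution, and subtracts the noise entropy. The last step fails for the QNEC, because entanglement with the receiver's memory can push the conditional output entropy below $H_p$. We show that any such deficit is paid for by a decrease of a conditional mutual information (Theorem~\ref{thm:single}). The conditioning system contains an enlarged erasure flag, which also marks most depolarizing events, and the environment of part of the remaining noise.

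Adding an entanglement measure to the receiver's mutual information is an idea of \cite{DQSW}, also used in \cite{Wilde}. The conditional mutual information we use is the one underlying squashed entanglement \cite{CW}, and the device of handing part of a channel's environment to the conditioning system comes from \cite{TGW}. The new ingredients are Lemmas~\ref{lem:gain}--\ref{lem:expand}. Their error terms vanish at pure inputs, which is what makes an exact result possible.

Section~\ref{sec:prelim} contains definitions and tools. Section~\ref{sec:single} treats one channel use, and Section~\ref{sec:fb} derives the feedback capacity. Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}
\subsection{Non-Feedback/Feedback Capacity}
All systems are finite-dimensional, and $H(\cdot)$ and $I(\cdot\,;\cdot)$ denote von Neumann entropy and mutual information. The channel input and output are $X$ and $Y$, and the memories of the transmitter and receiver are $A$ and $B$. The symbols $O(\cdot)$, $\lesssim$ and $\asymp$ hide only absolute constants. We always assume $L\ge4$.

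\begin{definition}
In a feedback code with block length $n$ and rate $R$, the message $M$ is uniform on $\lceil e^{nR}\rceil$ values, and the terminals initially share at most classical randomness. Before each channel use, the receiver applies a quantum instrument to all its systems and feeds back the outcome. The transmitter then produces the next input by applying to its memory a channel that depends on $M$ and on the feedback. After $n$ uses, the receiver estimates $M$ by a measurement, with error probability $P_e^{(n)}$.
\end{definition}

\begin{definition}
The feedback capacity $C_{FB}$ is the supremum of the rates of code sequences with $P_e^{(n)}\to0$. The non-feedback capacity $C$ is defined likewise, with no feedback.
\end{definition}

\subsection{Spectral ratios}
Let $\Psi$ be a pure state on $XQ$. For a subsystem $S$ of $Q$, let $S^c$ be its complement in $Q$. Let $\Pi_s$ and $\Pi'_t$ be the spectral projections of the marginals $\Psi_S$ and $\Psi_{S^c}$. Then $m_S(s,t)=\av{\Psi|\Pi_s\otimes\Pi'_t|\Psi}$ is a probability distribution on pairs of positive eigenvalues, of the kind used by Nussbaum and Szko{\l}a \cite{NS}. For a function $\phi(\Delta)$ of $\Delta>0$, define
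$$\av{\phi}_S\triangleq\sum_{s,t}m_S(s,t)\,\phi(t/s).$$
Since $H(XS)=H(S^c)$, we have
\begin{equation}
H(X|S)=-\av{\log}_S,\qquad \av{\phi(\Delta)}_{S^c}=\av{\phi(1/\Delta)}_S. \label{eq:dual}
\end{equation}

\begin{lemma}[\cite{LKH}]\label{lem:LKH}
The marginals of a positive definite operator $\rho$ on $S_1S_2S_3$ satisfy
$$\rho_{S_1}^{-1}\otimes\rho_{S_2S_3}\le\rho_{S_1S_2}^{-1}\otimes\rho_{S_3}.$$
\end{lemma}

Writing $x=\log\Delta$, define for $u>0$ and $T\ge1$
\begin{align*}
\ell(\Delta)&=\frac{\Delta-1}{\Delta+1},& U_T(\Delta)&=\min\{x^2,|x|,T\},\\
r_u(\Delta)&=\frac{\Delta}{\Delta+u}-\frac1{1+u},& \tilde r_u(\Delta)&=\frac{u\Delta}{(\Delta+u)^2}-\frac u{(1+u)^2}.
\end{align*}
Note that $U_1\asymp\ell^2$ and that $r_u$ is operator monotone. With $k=\ell(u)$, direct calculation gives
\begin{gather}
r_u=\frac{u(\Delta-1)}{(1+u)(\Delta+u)}=\frac{u}{(1+u)^2}\,\frac{2\ell}{1-k\ell},\qquad
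\Big|r_u-\frac{2u\ell}{(1+u)^2}\Big|\le|k|\ell^2, \label{eq:r}\\
r_u(1/\Delta)=-r_{1/u}(\Delta),\qquad \int_b^\infty r_u\frac{du}u=\log\frac{\Delta+b}{1+b}\quad(b\ge0). \label{eq:rint}
\end{gather}
The difference inside the absolute value in \eqref{eq:r} has the sign of $k$. All our errors will be measured by
$$\cE_T(S)\triangleq|\av{\ell}_S|+\av{U_T}_S=\cE_T(S^c).$$

\begin{lemma}\label{lem:small}
(a) Suppose that $\phi(1)=0$, that the first two derivatives of $x\mapsto\phi(e^x)$ are bounded by $\gamma$ on $[-1,1]$, and that $|\phi|\le\gamma U_T$ for $|x|\ge1$. Then $|\av\phi_S|\lesssim\gamma\,\cE_T(S)$.

(b) For any weight function $\omega$,
$$\Big|\int_0^\infty\av{r_u}_S\,\omega(u)\frac{du}u\Big|\lesssim\|\omega\|\,\cE_L(S),\quad\text{where}\quad\|\omega\|\triangleq\int_0^\infty\frac{|\omega(u)|}{\min\{1+|\log u|,L\}}\frac{du}u .$$

(c) If $|\omega|\le1$, then $\int_{b}^\infty\av{\tilde r_u}_S\,\omega(u)\,du/u$ is $O(\cE_1(S))$ for $b=1$, and $O(\cE_L(S)/L)$ for $b=N$.
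\end{lemma}
\begin{IEEEproof}
Part (a) holds since $|\phi-2\phi'(1)\ell|\lesssim\gamma U_T$ by Taylor's theorem. On $[-1,1]$, the first two $x$-derivatives of $r_u$ and $\tilde r_u$ are $O(e^{-|\log u|})$. Moreover,
$$|r_u|\lesssim\min\{1,e^{|x|-|\log u|}\},\qquad\int_b^\infty|\tilde r_u|\frac{du}u\le\frac\Delta{\Delta+b}+\frac1{1+b}\lesssim\min\{1,e^{|x|}/b\}.$$
For $|x|\ge1$ and $y\ge0$, we have $\min\{1,e^{|x|-y}\}\lesssim U_T/\min\{1+y,T\}$. Thus (b) and (c) follow from (a).
\end{IEEEproof}

\section{QNEC conditional output entropy}\label{sec:single}
In this section, we consider one use of the QNEC with erasure probability $\varepsilon'\ge\varepsilon_*$. For a state on $XB$, let $H_\cN(B)$ denote the conditional entropy of the output of $\cN_\lambda$ given $B$. An {\em extension} of the channel use is a channel from $X$ to $YE$ that reduces to it when $E$ is discarded, and in which $E$ contains a copy of the erasure indicator.

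\begin{theorem}\label{thm:single}
There is an absolute constant $K$ with the following property. If \eqref{eq:cond} holds and $\lambda\ge1/(d+1)$, then there is $\kappa=\kappa(d,p,\varepsilon_*)>0$ such that, for each $\varepsilon'\ge\varepsilon_*$, some extension satisfies
\begin{equation}
\frac\kappa2\big[I(A;YB|EF)-I(AX;B|F)\big]\le(1-\varepsilon')\big[H_\cN(B)-H_p\big] \label{eq:single}
\end{equation}
for every state on $AXBF$.
\end{theorem}

\begin{IEEEproof}
Purify the state by a system $F'$, and let $Q=ABFF'$. Put $\vartheta=1/(\lambda N)\le1$ and $T=1+\log(1/\vartheta)$, and define
$$G=\int_\vartheta^\infty\Big(1-\frac\vartheta u\Big)r_u\frac{du}u,\qquad f=\int_{1/N}^\infty r_u\frac{du}u,\qquad g=\int_N^\infty r_u\frac{du}u .$$
The first of three lemmas bounds the right side of \eqref{eq:single}.

\begin{lemma}\label{lem:gain}
$H_\cN(B)-H_p\ge-\lambda\av G_B$.
\end{lemma}
\begin{IEEEproof}
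Let $\varphi(t)=t\log t=\int_0^\infty[e^{-vt}-1+t(1-e^{-v})]\,dv/v^2$. Applying the Golden--Thompson inequality $\Tr e^{-v(P+P')}\le\Tr e^{-vP}e^{-vP'}$ under the integral gives
$$\Tr\varphi(P+P')\le\sum_{b,b'}\Tr(P_bP'_{b'})\,\varphi(b+b')$$
for positive semidefinite operators with spectral decompositions $P=\sum bP_b$ and $P'=\sum b'P'_{b'}$. Take $P=\lambda\Psi_{XB}$ and $P'=\lambda\vartheta\,I\otimes\Psi_B$, whose sum is the output state. For $t>0$ we have $\Tr(P_{\lambda t}P'_{\lambda\vartheta s})=m_B(s,t)/t$. Hence
\begin{align*}
\Tr\varphi(P+P')-\Tr\varphi(P')&\le\sum_{s,t}m_B(s,t)\,\frac{\varphi(\lambda t+\lambda\vartheta s)-\varphi(\lambda\vartheta s)}t\\
&=-\lambda H(B)+\varphi(\lambda+\lambda\vartheta)-\varphi(\lambda\vartheta)+\lambda\int_0^1\Big\langle\log\frac{v\Delta+\vartheta}{v+\vartheta}\Big\rangle_Bdv .
\end{align*}
The last integral equals $\av G_B$ by \eqref{eq:rint}. Since $\lambda\vartheta=p/d$, we have $\Tr\varphi(P')=-pH(B)+d\varphi(p/d)$, and the claim follows.
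\end{IEEEproof}

The second lemma is a monogamy property, proved in Appendix~\ref{app:mono}. In it, $\cE_T$ without an argument denotes $\cE_T(B)+\cE_T(F)+\cE_T(BF)$, and similarly for $\cE_L$ and $\cE_1$.

\begin{lemma}\label{lem:mono}
Let $B$ and $F$ be disjoint subsystems of $Q$, and let $\delta=I(X;B|F)$. Then, for an absolute constant $K_0\ge1$,
\begin{align}
\av f_{BF}-\av g_F&\ge\av f_B-O(\cE_L/L), \label{eq:m1}\\
\av G_B&\le K_0\delta-\cE_T/K_0 . \label{eq:m2}
\end{align}
\end{lemma}

We now construct the extension. Let
$$\zeta=\frac pL,\qquad\mu=1-\zeta,\qquad\nu=\frac\zeta d=\frac1{NL},\qquad a=\mu+\nu,\qquad c=\frac{\mu^2}a .$$
Note that $\mu^2\ge1-p/2$ and $a,c\in[1/2,1]$. Let $|\Gamma\rangle=\sum_{i=1}^d|ii\rangle$, and let $\Lambda=\nu I+\mu|\Gamma\rangle\langle\Gamma|$ act on $E_0=X\bar X$, where $\bar X$ has dimension $d$. The map
$$V|\psi\rangle=\Lambda^{1/2}\big(|\psi\rangle_X\otimes|\Gamma\rangle_{\bar XY}\big)$$
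is an isometry. Its $Y$-marginal is $\cN_\mu$, and its $E_0$-marginal is $\rho\mapsto\Lambda^{1/2}(\rho\otimes I)\Lambda^{1/2}$.

Let $\beta=(1-\varepsilon')\lambda/\mu^2\le(1-\varepsilon')(1-p/2)$. The extension has two branches, and $E$ records all the random choices below.
\begin{itemize}
\item With probability $\beta$, it applies $\cN_\mu$ and then $V$, and places $E_0$ in $E$.
\item With probability $1-\beta$, an {\em auxiliary erasure} occurs. A fair coin decides whether $X$ is placed in $E$ or discarded. The receiver gets the erasure state (with total probability $\varepsilon'$) or $I/d$ (with total probability $1-\varepsilon'-\beta$).
\end{itemize}
Since $\cN_\mu\circ\cN_\mu=\cN_{\mu^2}$ and $\beta\mu^2=(1-\varepsilon')\lambda$, this is an extension of the channel use.

In the first branch, write $H_1(S)=H(YE_0|S)$ and $H_2(S)=H(E_0|S)$. Let $H_1^0$ and $H_2^0$ be their values for a pure input on $X$; by unitary covariance, these do not depend on that input. The third lemma is proved in Appendix~\ref{app:expand}.

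\begin{lemma}\label{lem:expand}
For every subsystem $S$ of $Q$,
$$H_1(S)=H_1^0-c\av f_S+O(\eta)\cE_L(S),\qquad H_2(S)=H_2^0-c\av g_S+O(\eta)\cE_L(S).$$
\end{lemma}

We can now prove \eqref{eq:single}. Let $\mathcal D$ denote the bracket on its left side. Let $\delta'$ and $\cE'_L$ be the quantities of Lemma~\ref{lem:mono} with $F'$ in place of $F$; by purity, $\delta'=I(X;B|AF)$. An auxiliary erasure changes the conditional mutual information by $-\delta$ if $X$ is placed in $E$, and by $-\delta'$ if $X$ is discarded. In the first branch, the change is
\begin{align}
\Omega&=H_1(BF)-H_2(F)+H_2(AF)-H_1(ABF)-\delta' \nonumber\\
&=-c\big[\av f_{BF}-\av g_F\big]-c\big[\av f_{BF'}-\av g_{F'}\big]-(1-c)\delta'+O(\eta)(\cE_L+\cE'_L) \label{eq:o1}\\
&\le-2c\av f_B+O(\eta)(\cE_L+\cE_L'). \label{eq:o2}
\end{align}
Here \eqref{eq:o1} follows from Lemma~\ref{lem:expand} and \eqref{eq:dual}, because $(AF)^c=BF'$, $(ABF)^c=F'$, $g(1/\Delta)=f(\Delta)-\log\Delta$ and $f(1/\Delta)=g(\Delta)-\log\Delta$. Inequality \eqref{eq:o2} follows from \eqref{eq:m1}.

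Thus $\mathcal D=\beta\Omega-(1-\beta)(\delta+\delta')/2$, and the case $\beta=0$ is trivial. Write $\kappa=a\kappa'$. By Lemma~\ref{lem:gain}, it suffices to prove, for a given absolute constant $K_1$, that
\begin{equation}
\av G_B+\kappa'\Big[-\av f_B+K_1\eta\,\cE_L-\frac{1-\beta}{2\beta}\,\delta\Big]\le0. \label{eq:goal}
\end{equation}
Indeed, the same inequality then holds with $F'$, and the average of the two, multiplied by $\beta\mu^2$, gives \eqref{eq:single}. Note that $\cE_L\le(2L/T)\cE_T$. We consider two cases, separated by an absolute constant $\lambda_0\le1/4$ that is fixed in the first.
\begin{itemize}
\item Suppose that $\lambda\le\lambda_0$. Lemma~\ref{lem:small}(a) applies to $f-g$ with $\gamma=O(1)$ and truncation level $L$, and $\av g_B\ge-|\av\ell_B|$ by \eqref{eq:r}. Hence $-\av f_B+K_1\eta\cE_L\le K_2(L/T)\cE_T$ for an absolute constant $K_2$. Also $\beta\le2\lambda\le1/2$. Take $\kappa'=T/(K_0K_2L)$. By \eqref{eq:m2}, the left side of \eqref{eq:goal} is at most $(K_0-\kappa'/(8\lambda))\delta$. The ratio $\lambda/T=\lambda/(1+L+\log\lambda)$ increases for $\lambda\ge1/N$, so it is at most $2\lambda_0/L$ when $L\ge2\log(1/\lambda_0)$. Thus $\lambda_0=\min\{1/4,1/(16K_0^2K_2)\}$ yields \eqref{eq:goal}.
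\item Suppose that $\lambda>\lambda_0$. For $L\ge2\log(1/\lambda_0)$ we have $T\ge L/2$. The weights defining $f$ and $G$ differ by a function of norm $O(1/L)$, so $\av f_B=\av G_B+O(\eta)\cE_T$ by Lemma~\ref{lem:small}(b). Put $\theta=p+\varepsilon_*$, so that $1-\beta\ge\max\{\varepsilon',p/2\}\ge\theta/3$. Take $\kappa'=1-\theta/(12K_0)\ge1/2$. By \eqref{eq:m2}, the left side of \eqref{eq:goal} is at most
$$\frac\theta{12K_0}\av G_B+O(\eta)\cE_T-\frac\theta{12}\delta\le\Big[O(\eta)-\frac\theta{12K_0^2}\Big]\cE_T .$$
This is nonpositive under \eqref{eq:cond} if $K$ is large enough.
\end{itemize}
In both cases $\kappa$ does not depend on $\varepsilon'$, which completes the proof.
\end{IEEEproof}

\section{QNEC feedback capacity}\label{sec:fb}
We now state our main result.

\begin{theorem}\label{thm:main}
Under condition \eqref{eq:cond}, with $K$ as in Theorem~\ref{thm:single}, the QNEC satisfies
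$$C_{FB}=C=(1-\varepsilon)(\log d-H_p).$$
\end{theorem}

\begin{IEEEproof}
Sending and measuring states of a fixed orthonormal basis turns the QNEC into a classical additive NEC with a stationary ergodic noise-erasure process $\{Z_i\}$. By \cite[Theorem~1]{SAL}, the capacity of that channel is $(1-\varepsilon)\log d-[\bar H(Z)-\bar H(\tilde Z)]$, where $\bar H$ denotes entropy rate. Given the erasures, the unerased noise symbols are independent with entropy $H_p$, so the bracket equals $(1-\varepsilon)H_p$. Hence $C_{FB}\ge C\ge(1-\varepsilon)(\log d-H_p)$.

For the converse, first let $\lambda\ge1/(d+1)$, and fix a feedback code. Let $J$ be the current record of shared randomness, feedback and erasures. Given $(M,J)$, the $i$th input is erased, independently of the quantum state, with probability $\varepsilon_i=\Pr(\tilde Z_i=e|\tilde Z^{i-1})\ge\varepsilon_*$. Replace each channel use by the extension of Theorem~\ref{thm:single} with $\varepsilon'=\varepsilon_i$, and collect the systems $E$ in a system $F$ that neither terminal holds. Define
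$$\Phi\triangleq I(M;BJ)+\frac\kappa2\,I(A;B|FMJ).$$
Initially $\Phi=0$. The transmitter's operations do not increase $\Phi$, by data processing. Neither does an instrument that maps $B$ to $\tilde B$ and appends its outcome $\tilde J$ to $J$: the first term obeys data processing, and
$$I(A;\tilde B|FMJ\tilde J)\le I(A;\tilde B\tilde J|FMJ)\le I(A;B|FMJ).$$

At the $i$th channel use, the first term of $\Phi$ increases by
\begin{align}
I(M;Y|BJ\tilde Z_i)&=H(Y|BJ\tilde Z_i)-H(Y|BMJ\tilde Z_i)\nonumber\\
&\le\Ex\big[(1-\varepsilon_i)(\log d-H_\cN(B))\big], \label{eq:out}
\end{align}
where the expectation is over $(M,J)$, and \eqref{eq:out} holds because an unerased output has conditional entropy at most $\log d$. By Theorem~\ref{thm:single}, the second term increases by at most $\Ex[(1-\varepsilon_i)(H_\cN(B)-H_p)]$. Since $\Ex[\varepsilon_i]=\varepsilon$, each use adds at most $(1-\varepsilon)(\log d-H_p)$ to $\Phi$. At the end, Fano's inequality and strong subadditivity give
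$$(1-P_e^{(n)})\,nR-\log2\le I(M;BJ)\le\Phi\le n(1-\varepsilon)(\log d-H_p).$$

If $\lambda<1/(d+1)$, the channel is entanglement-breaking and we argue as in \cite{BN}. Given $(M,J)$, the terminals always share a separable state. Concavity of conditional entropy then gives $H_\cN(B)\ge H_p$, and \eqref{eq:out} alone yields the same bound.
\end{IEEEproof}

\begin{obs}[Special cases]
Theorem~\ref{thm:main} has the following consequences.
\begin{itemize}
\item Let $\varepsilon=0$. Since $L\ge\log d$, feedback does not increase the capacity of the depolarizing channel if $\log d\ge K$ and $p\ge K\log\log d/\log d$. Every fixed $p>0$ satisfies this for all large $d$.
\item Let $\varepsilon_*>0$. Since $L\ge\log(1/p)$, there is $p_0(\varepsilon_*)>0$ such that \eqref{eq:cond} holds for all $p\le p_0(\varepsilon_*)$ and all $d\ge2$. This covers qubit channels with memoryless erasures, or with Markov erasures having positive transition probabilities.
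\end{itemize}
\end{obs}

\begin{obs}[The remaining noise levels]
The receiver of an erasure channel with erasure probability $p$ can simulate $\cN_\lambda$. Thus \cite{DQSW} gives $C_{FB}\le(1-p)\log d\le C+h_b(p)$ for the depolarizing channel. Combined with Theorem~\ref{thm:main}, this shows that for large $d$,
$$\sup_{0\le p\le1}\,(C_{FB}-C)\le h_b\Big(\frac{K\log\log d}{\log d}\Big),$$
which tends to zero as $d\to\infty$.
\end{obs}

\section{Conclusion}\label{sec:concl}
We determined the feedback capacity of the QNEC under condition \eqref{eq:cond}, and found that it is achieved by classical signaling without feedback. In particular, at every fixed noise level, classical feedback is useless for the depolarizing channel in all sufficiently large dimensions. The argument needs $\log(d/p)$ to be large and the auxiliary erasures to be sufficiently frequent. It therefore leaves open the depolarizing channel without erasures in small dimensions, as well as the range $p<K\log\log d/\log d$. The strong converse also remains open.

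\appendices
\section{Proof of Lemma~\ref{lem:mono}}\label{app:mono}
Let $\Delta_S=\rho_S^{-1}\otimes\rho_{S^c}$, where $\rho$ is $\Psi_Q$ plus a small positive multiple of the identity. As this multiple tends to zero, $\av{\Psi|\phi(\Delta_S)|\Psi}\to\av\phi_S$ for every continuous $\phi$. We may therefore identify the two, and pass to the limit at the end. By Lemma~\ref{lem:LKH},
\begin{equation}
\Delta_B\le\Delta_{BF},\qquad\Delta_F\le\Delta_{BF},\qquad\Delta_B\le\Delta_F^{-1}. \label{eq:order}
\end{equation}
Let $R_S^v=\Delta_S(\Delta_S+v)^{-1}$ and $D_v=\av{r_v}_{BF}-\av{r_v}_F$. Then $0\le R^v_{BF}-R^v_F\le I$, and $\int_0^\infty D_v\,dv/v=\delta$ by \eqref{eq:dual} and \eqref{eq:rint}. Write $\ell_S=\av\ell_S$ and $V_S=\av{\ell^2}_S$.

\subsection{A resolvent inequality}
We use the variational formula behind Kosaki's expression for relative entropy \cite{Kosaki}, which follows by completing the square:
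$$\av{\Psi|R^u_B|\Psi}=\min_\xi\big\{\|\Psi-\xi\|^2+\av{\xi|\Delta_B|\xi}/u\big\}.$$
Let $\xi_1=(I-R^v_{BF})\Psi$ and $\xi_2=R_F^v\Psi$. By the Cauchy--Schwarz inequality and \eqref{eq:order},
\begin{align*}
\av{\xi_1+\xi_2|\Delta_B|\xi_1+\xi_2}&\le(1+1/v)\av{\xi_1|\Delta_{BF}|\xi_1}+(1+v)\av{\xi_2|\Delta_F^{-1}|\xi_2}\\
&=1+(1+v)\av{\tilde r_v}_{BF}+(1+1/v)\av{\tilde r_v}_F .
\end{align*}
Take $\xi=\frac u{1+u}(\xi_1+\xi_2)$. Since $\xi_1+\xi_2=\Psi-(R^v_{BF}-R^v_F)\Psi$, we have $\|\Psi-\xi\|^2\le[1+u(u+2)D_v]/(1+u)^2$. Thus, for all $u,v>0$,
\begin{equation}
\av{r_u}_B\le\frac u{(1+u)^2}\Big[(u+2)D_v+(1+v)\av{\tilde r_v}_{BF}+(1+1/v)\av{\tilde r_v}_F\Big]. \label{eq:res}
\end{equation}
Setting $v=u$, integrating over $u\ge N$ against $du/u$, and using Lemma~\ref{lem:small}(c) gives
$$\av g_B\le\av g_{BF}-\av g_F+O(\cE_L/L).$$
Since $f-g$ is operator monotone, $\av{f-g}_B\le\av{f-g}_{BF}$. Adding the two inequalities proves \eqref{eq:m1}.

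\subsection{Proof of \eqref{eq:m2}}
Let $u_0\ge7$ be a constant to be chosen. Below, $K_3$ depends only on $u_0$, and the implied constants do not depend on $u_0$.

Note that $D_1=(\ell_{BF}-\ell_F)/2$. If $k=\ell(v)\in[0,1/2]$, then \eqref{eq:r} gives $D_v\ge D_1/2-kV_F$. Averaging over those $v$ with $0\le k\le1/(8(u_0+2))$ yields
\begin{equation}
(u_0+2)D_1\le K_3\delta+V_F/4 . \label{eq:D1}
\end{equation}
Now use \eqref{eq:res} with $v=1$, for which $\tilde r_1=-\ell^2/4$. For $u\le u_0$ and $k=\ell(u)$, we obtain
\begin{equation}
z(u)\triangleq K_3\delta-\frac{(1+u)^2}u\av{r_u}_B=K_3\delta-\Big\langle\frac{2\ell}{1-k\ell}\Big\rangle_B\ge\frac{V_{BF}+V_F}4 . \label{eq:z}
\end{equation}
Define
$$\Sigma\triangleq\int_\vartheta^{u_0}\Big(1-\frac\vartheta u\Big)\frac{z(u)}{(1+u)^2}\,du\ge0 .$$

We first bound $\cE_1$. The $k$-derivative of $2\ell/(1-k\ell)$ is at least $\ell^2/2$. Hence, for $u\in[2,3]$,
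$$z(u)\ge z(7)+V_B/8\ge(V_B+V_F+V_{BF})/8,\qquad-2\ell_B\le z(u)+2V_B .$$
Also $2\ell_B\le K_3\delta$, since $z(1)\ge0$. By \eqref{eq:order}, $\ell_B\le\ell_{BF}$ and $\ell_B\le-\ell_F$, so $|\ell_F|$ and $|\ell_{BF}|$ are at most $|\ell_B|+2D_1$. Using \eqref{eq:D1} and integrating over $[2,3]$, we conclude that
\begin{equation}
\cE_1\lesssim\Sigma+K_3\delta . \label{eq:E1}
\end{equation}

Next we bound $\cE_T$. Let $\chi=-\int_{e^{-T}}^1r_u\,du/u$ and $\chi^*(\Delta)=\chi(1/\Delta)=\int_1^{e^T}r_u\,du/u$. By \eqref{eq:r},
$$\chi+\chi^*=\int_1^{e^T}k\ell^2\,\frac{1-k^2}{1-k^2\ell^2}\,\frac{du}u\gtrsim U_T,$$
because the integrand is $\gtrsim\ell^2$ for $2\le u\le e$, and is $\gtrsim1$ for $e\le u\le e^{|x|}$. By \eqref{eq:order}, both $\av\chi_{BF}$ and $\av{\chi^*}_F$ are at most $\av\chi_B$. Furthermore,
$$\av\chi_F\le\av\chi_{BF}+\delta,\qquad\av{\chi^*}_B\le\av{\chi^*}_{BF}\le\av{\chi^*}_F+\delta .$$
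Thus $\av{\chi+\chi^*}_S\le2\av\chi_B+\delta$ for each $S\in\{B,F,BF\}$. In the integral defining $\av\chi_B$, the range $u\ge2\vartheta$ contributes at most $2\Sigma$, by \eqref{eq:z}. The rest lies in $[\vartheta/e,2\vartheta]$ and contributes $O(\cE_1)$, by \eqref{eq:r}. Therefore
\begin{equation}
\cE_T\lesssim\Sigma+(K_3+1)\delta . \label{eq:ET}
\end{equation}

Finally, for $u>u_0$ use \eqref{eq:res} with $v=u/u_0$. The coefficient of $D_v$ is at most $1$, and the other two coefficients are at most $2/u_0$. By Lemma~\ref{lem:small}(c), the range $u>u_0$ contributes at most $\delta+O(\cE_1/u_0)$ to $\av G_B$. The range $u\le u_0$ contributes at most $K_3\delta-\Sigma$. By \eqref{eq:E1}, a large absolute constant $u_0$ then gives $\av G_B\le(2K_3+1)\delta-\Sigma/2$. Together with \eqref{eq:ET}, this proves \eqref{eq:m2}.\hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:expand}}\label{app:expand}
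Restrict $S$ and $S^c$ to the supports of their marginals, and regard $\Psi$ as a matrix $W=\sum_i|i\rangle\otimes W_i$ from $S^c$ to $XS$. Put
$$\rho=WW^\dagger,\qquad\sigma=\sum_iW_iW_i^\dagger,\qquad\tau=W^\dagger W .$$
With $\Pi_s$ and $\Pi'_t$ now denoting the spectral projections of $\sigma$ and $\tau$, we have $m_S(s,t)=\|\Pi_sW\Pi'_t\|^2$. In this appendix, norms of matrices are Hilbert--Schmidt norms, $\Ex$ is the average under $m_S$, $\Delta=t/s$, and identity factors are omitted. The matrix $W^\sharp=\sum_i|i\rangle\otimes W_i^\dagger$ has the same form as $W$, with $\sigma$ and $\tau$ exchanged.

For positive semidefinite $P,P'$ of equal trace, with $H(P)=-\Tr P\log P$,
\begin{equation}
H(P)-H(P')=\int_0^\infty\big[\log\det(1+P/u)-\log\det(1+P'/u)\big]du . \label{eq:det}
\end{equation}
For positive definite $P$ and $P+\Xi$, Taylor's formula gives
\begin{equation}
\log\det P+\Tr P^{-1}\Xi-\log\det(P+\Xi)=\int_0^1(1-v)\Tr\big[(\Xi(P+v\Xi)^{-1})^2\big]dv . \label{eq:taylor}
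\end{equation}
The right side is nonnegative and decreases as $P$ increases. Its value at $P=1$ is denoted by $\mathcal R(\Xi)$.

\begin{lemma}\label{lem:L2}
Let $\phi$, $\gamma>0$ and $b\ge1$ be real functions, and let
$$\Xi=\gamma(\tau)^{1/2}\big[W^\dagger\phi(\sigma)W-\tau\phi(\tau)\big]\gamma(\tau)^{1/2}.$$
If $t\gamma(t)\le\psi(t)$, where $\psi$ is nonnegative and operator monotone on $[0,\infty)$, then
$$\|\Xi\|^2\le4\,\Ex\big[(1+\log b(t))\,\gamma(t)\,(\phi(s)-\phi(t))^2\,\psi(\min\{t,ds\})\big].$$
If also $1+\Xi\ge b(\tau)^{-1}$, the same bound holds for $\mathcal R(\Xi)$.
\end{lemma}
\begin{IEEEproof}
Under the last hypothesis, $1+v\Xi\ge1-v+v/b(\tau)$. Insert this in \eqref{eq:taylor}, and note that
$$\int_0^1\frac{(1-v)\,dv}{(1-v+v/b(t))(1-v+v/b(t'))}\le\int_0^1\frac{dv}{1-v+v/b(t)}\le1+\log b(t).$$
Since $\Xi$ is Hermitian, both quantities to be bounded are thus at most
$$2\sum_t(1+\log b(t))\sum_{t'\le t}\|\Pi'_{t'}\Xi\Pi'_t\|^2 .$$
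The inner sum equals $\gamma(t)\Tr\xi^\dagger P\xi$, where $\xi=(\phi(\sigma)-\phi(t))W\Pi'_t$ and $P=W\gamma(\tau)\mathbf 1\{\tau\le t\}W^\dagger$. We have $P\le\psi(t)$. Since $\rho\le d\sigma$, we also have $P\le\psi(\rho)\le\psi(d\sigma)$. Split $\xi$ into its components with $ds\ge t$ and $ds<t$, and apply the first bound to the former and the second to the latter. The splitting costs a factor of $2$.
\end{IEEEproof}

\subsection{Expansion of the two entropies}
For fixed $u>0$, put $D=\nu+\mu d$ and define
\begin{gather*}
y(s)=\frac1{u+\nu s},\qquad q(s)=1+\mu sy(s)=\frac{u+as}{u+\nu s},\qquad w(s)=\frac{\mu^2u}{\nu(u+\nu s)(u+Ds)},\\
j(s)=1+\frac{sw(s)}{q(s)}=\frac{(u+\alpha s)(u+\alpha's)}{(u+as)(u+Ds)},\qquad h(s)=\frac{w(s)}{j(s)}=\frac{\mu^2u(u+as)}{\nu(u+\nu s)(u+\alpha s)(u+\alpha's)} .
\end{gather*}
Here $\alpha\le\alpha'$ satisfy $\alpha+\alpha'=a+D+\mu^2/\nu$ and $\alpha\alpha'=aD$. Hence $\alpha'\asymp1/\nu$ and $\nu\lesssim\alpha\le a\le\alpha'$. Let
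\begin{align*}
\Xi_1&=\mu\,q(\tau)^{-1/2}\big[W^\dagger y(\sigma)W-\tau y(\tau)\big]q(\tau)^{-1/2},\\
\Xi_2&=h(\sigma)^{1/2}\big[W^{\sharp\dagger}q(\tau)^{-1}W^\sharp-\sigma q(\sigma)^{-1}\big]h(\sigma)^{1/2},\\
\Xi_3&=\nu\,q(\tau)^{-1/2}\big[W^\dagger h(\sigma)W-\tau h(\tau)\big]q(\tau)^{-1/2}.
\end{align*}

The state of $YE_0S$ is isometric to $\hat\rho=\mu\rho+\nu\sigma$. We have $\det(1+\hat\rho/u)=\det(1+\nu\sigma/u)^d\det P_1$, where the determinant involving $\sigma$ is taken on $S$, and
$$P_1=1+\mu W^\dagger y(\sigma)W=q(\tau)^{1/2}(1+\Xi_1)q(\tau)^{1/2}.$$
Use \eqref{eq:det} to compare $\rho$ with $|0\rangle\langle0|\otimes\sigma$, for which $\tau=\sigma$ and every $\Xi_i$ vanishes. Since $\int[\log\det q(\tau)-\log\det q(\sigma)]du=\mu[H(\tau)-H(\sigma)]$, we obtain
\begin{equation}
H_1(S)-H_1^0=\mathcal L_1-\int_0^\infty\mathcal R(\Xi_1)\,du,\qquad\mathcal L_1\triangleq-\mu\av{\log}_S+\int_0^\infty\Tr\Xi_1\,du . \label{eq:H1}
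\end{equation}

The state of $E_0S$ is $\check\rho=\Lambda^{1/2}(\hat\rho\otimes I_{\bar X})\Lambda^{1/2}$. By Sylvester's determinant identity,
$$\det\Big(1+\frac{\check\rho}{\nu u}\Big)=\det\Big(1+\frac{\hat\rho}u\Big)^d\det\Big(1+\frac\mu\nu\Tr_X\frac{\hat\rho}{u+\hat\rho}\Big).$$
The Woodbury formula gives $\Tr_X[\hat\rho/(u+\hat\rho)]=d\nu\sigma y(\sigma)+\mu u\,y(\sigma)W^{\sharp\dagger}P_1^{-1}W^\sharp y(\sigma)$. Apply Sylvester's identity again. Up to a factor that depends only on $\sigma$ and $u$, the determinant above equals
$$\det\big(I_d\otimes P_1+W^\sharp w(\sigma)W^{\sharp\dagger}\big)=\det q(\tau)^d\,\det\big(1+\Upsilon\Upsilon^\dagger+I_d\otimes\Xi_1\big),$$
where $\Upsilon=q(\tau)^{-1/2}W^\sharp w(\sigma)^{1/2}$. Note that $1+\Upsilon^\dagger\Upsilon=j(\sigma)^{1/2}(1+\Xi_2)j(\sigma)^{1/2}$. By \eqref{eq:taylor}, the logarithm of the last determinant is within $d\,\mathcal R(\Xi_1)+\mathcal R(\Xi_2)$ of
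$$\log\det j(\sigma)+\Tr\Xi_2+d\Tr\Xi_1-\Tr\big[\Upsilon_0(1+\Xi_2)^{-1}\Upsilon_0^\dagger\,(I_d\otimes\Xi_1)\big],$$
where $\Upsilon_0=\Upsilon j(\sigma)^{-1/2}$. The matrix $\Upsilon_0(1+\Xi_2)^{-1/2}$ is a contraction, so deleting $(1+\Xi_2)^{-1}$ changes the last trace by at most $\sqrt d\,\|\Xi_1\|\|\Xi_2\|$. The partial trace of $\Upsilon_0\Upsilon_0^\dagger$ over the $d$-dimensional factor is $\pi(\tau)+\Xi_3/\nu$, where $\pi(t)=th(t)/q(t)$. We now use \eqref{eq:det} with integration variable $\nu u$, and recall that $\nu d=\zeta\le1$. This yields
\begin{equation}
H_2(S)-H_2^0=\zeta\mathcal L_1+\mathcal L_2+\mathcal L_3+O(\mathcal R_*), \label{eq:H2}
\end{equation}
where $\mathcal L_2=\nu\int_0^\infty\Tr\Xi_2\,du$, $\mathcal L_3=-\nu\int_0^\infty\Tr[\pi(\tau)\Xi_1]\,du$, and
$$\mathcal R_*=\int_0^\infty\big[\mathcal R(\Xi_1)+\|\Xi_1\|^2+\nu\mathcal R(\Xi_2)+\nu\|\Xi_2\|^2+\|\Xi_3\|^2\big]du .$$

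\subsection{The linear terms}
We have
$$\Tr\Xi_1=\Ex\,\frac{\mu\nu(t-s)}{(u+\nu s)(u+at)},\qquad\Tr\Xi_2=-\Ex\,\frac{\mu u(t-s)h(s)}{(u+as)(u+at)} .$$
Substitute $u=asv$ and use \eqref{eq:r} and \eqref{eq:rint}. This gives
$$\mathcal L_1=-c\int_0^\infty\av{r_v}_S\,\omega_1(v)\frac{dv}v,\qquad\mathcal L_2=-c\mu\int_0^\infty\av{r_v}_S\,\omega_2(v)\frac{dv}v,$$
where
$$\omega_1(v)=\frac v{v+\nu/a},\qquad\omega_2(v)=\frac{v^2(1+v)}{(v+\nu/a)(v+\alpha/a)(v+\alpha'/a)} .$$
Since $\nu=1/(NL)$, we have $\|\omega_1-\mathbf 1\{v>1/N\}\|\lesssim\eta$ and $\zeta\|\omega_1-\mathbf 1\{v>N\}\|\lesssim\zeta\log L\le\eta$. Next,
$$\int_0^\infty\Big|\omega_2(v)-\frac v{v+\alpha'/a}\Big|\frac{dv}v\lesssim\int_0^\infty\frac{dv}{(v+\alpha)(v+\alpha')}\lesssim\nu L .$$
Since $\alpha'\asymp NL$, it follows that $\|\omega_2-\mathbf 1\{v>N\}\|\lesssim\eta$. In $\mathcal L_3$, the substitution $u=tv$ gives
$$\mathcal L_3=-\mu^3\int_0^\infty\av{r_{\nu/v}}_S\,\frac{v+\nu}{v+a}\,\frac{dv}{(v+\alpha)(v+\alpha')},$$
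a mixture of the $\av{r_u}_S$ with total weight $O(\nu L)$. As $\zeta+\mu=1$, Lemma~\ref{lem:small}(b) shows that
\begin{equation}
\mathcal L_1=-c\av f_S+O(\eta)\cE_L(S),\qquad\zeta\mathcal L_1+\mathcal L_2+\mathcal L_3=-c\av g_S+O(\eta)\cE_L(S). \label{eq:lin}
\end{equation}

\subsection{The remainder}
Let $\Theta(\Delta)=\min\{1,(\Delta-1)^2/(N\Delta)\}$, and note that $\Theta\lesssim U_L/L$. By \eqref{eq:H1}--\eqref{eq:lin}, it remains to prove that $\mathcal R_*\lesssim\av\Theta_S$. We apply Lemma~\ref{lem:L2} to each $\Xi_i$ and bound the $u$-integral for fixed $(s,t)$. We use $\nu L=1/N$ and
\begin{equation}
\nu L\,[\,d+\log(1+d/\nu)\,]\lesssim p+L/N\lesssim1. \label{eq:far}
\end{equation}

{\em The terms in $\Xi_1$.} Take $\phi=\mu y$, $\gamma=1/q$, $b=q$, and the operator monotone function
$$\psi(t)=\frac t{q(t)}=\frac{\nu t}a+\frac\mu a\,\frac{ut}{u+at}.$$
Here $1+\Xi_1\ge1/q(\tau)$ and $q(t)\le\min\{1/\nu,1+t/u\}$. Bounding $\psi(\min\{t,ds\})$ by $\psi(t)$, the integral is at most a constant times
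$$\int_0^\infty\frac{(1+\log q(t))\,\nu^2t(t-s)^2}{(u+\nu s)^2(u+t)^2}\,du\lesssim\nu L\,\frac{(t-s)^2}{st}.$$
The right side is $O(1)$ for $s\le t\le ds$. For $t<s$, the left side is at most $\int_0^\infty t(1+\log(1+t/u))(u+t)^{-2}du=O(1)$. For $t>ds$, we use $\psi(ds)$ instead, and obtain the bound
$$\nu L\int_0^\infty\frac{\nu ds+\min\{u,ds\}}{(u+\nu s)^2}\,du,$$
which equals the left side of \eqref{eq:far}. The integral is thus $O(\Theta)$.

{\em The terms in $\Xi_2$.} Apply Lemma~\ref{lem:L2} to $W^\sharp$, with $\phi=1/q$, $\gamma=h$ and $b=j$. Here $1+\Xi_2\ge1/j(\sigma)$, and
$$j(s)\le1+\frac{\min\{1,s/u\}}\nu,\qquad h(s)\lesssim\frac{u+s}{u(s+\nu u)},\qquad\Big|\frac1{q(t)}-\frac1{q(s)}\Big|\lesssim\frac{u|t-s|}{(u+s)(u+t)} .$$
We may therefore take $\psi(s)$ to be a constant multiple of $s/u+s/(s+\nu u)$. Using $\psi(s)$, the integral, including the factor $\nu$, is at most a constant times
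$$\int_0^\infty\frac{(1+\log j(s))\,\nu s(t-s)^2}{(s+\nu u)^2(u+t)^2}\,du\lesssim\nu L\,\frac{(t-s)^2}{st}.$$
The right side is $O(1)$ for $t\le s\le td$. For $s<t$, the left side is at most $\int_0^\infty\nu s(1+\log(1+s/(\nu u)))(s+\nu u)^{-2}du=O(1)$. For $s>td$, we use $\psi(td)$, and obtain the bound
$$\nu L\int_0^\infty\frac{td+\min\{u,td/\nu\}}{(u+t)^2}\,du,$$
which again equals the left side of \eqref{eq:far}. This integral is also $O(\Theta)$.

{\em The term in $\Xi_3$.} Take $\phi=\nu h$ and $b=1$, with $\gamma$ and $\psi$ as for $\Xi_1$. Logarithmic differentiation gives $|h'(s)|\lesssim h(s)/(s+\nu u)$. Hence
$$\nu|h'(s)|\lesssim\frac{\nu u(u+s)}{(u+\nu s)^2(s+\nu u)^2}\lesssim\frac\nu{(u+\nu s)^2}+\frac\nu{(s+\nu u)^2},$$
as is seen by treating $s\ge u$ and $s<u$ separately. Therefore
$$\nu|h(s)-h(t)|\lesssim|y(s)-y(t)|+\frac{\nu|t-s|}{(s+\nu u)(t+\nu u)} .$$
The contribution of the first summand was bounded with $\Xi_1$. Since $\gamma\le1$ and $\psi(t)\le t$, that of the second is at most
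$$\int_0^\infty\frac{\nu^2(t-s)^2\min\{t,ds\}}{(s+\nu u)^2(t+\nu u)^2}\,du\le\frac{\nu(t-s)^2\min\{t,ds\}}{\min\{s,t\}\max\{s,t\}^2}\le\Theta(\Delta).$$
Thus $\mathcal R_*\lesssim\av\Theta_S\lesssim\cE_L(S)/L$, and the lemma follows.\hfill\IEEEQED

\end{document}
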